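# Volume minimizing sections of torus fibrations of maximally degenerate Calabi-Yau manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Strominger-Yau-Zaslow fibration of any polarized maximal degeneration of Calabi-Yau manifolds has closed multisections which minimize volume for the Ricci-flat metric and are asymptotically special Lagrangian. They exist in every integral homology class that meets the fiber. If the intersection number is one, every minimizer is a smooth section over all but a vanishing fraction of the base. We also find the strong $L^2$ limits of the harmonic forms of the fiber, of the section, and of the classes that monodromy places between them.

## 1. Introduction

The picture of mirror symmetry proposed by Strominger, Yau and Zaslow [SYZ] involves two kinds of special Lagrangian cycles. The fibers of a torus fibration correspond to points of the mirror, and sections correspond to line bundles on it. Gross [Gr] explained the role of sections in dualizing the fibration and in describing the monodromy. According to Kontsevich and Soibelman [KS] and Gross and Wilson [GW], the picture should emerge near a large complex structure limit, over an integral affine manifold with a Monge-Ampère metric.

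For toric hypersurfaces, Haase and Zharkov [HZ] gave a combinatorial model of the base and of the topological fibration, and topological sections appear in [Zh]. For the Ricci-flat metric, the fibers are now known to exist on most of the volume of every polarized maximal degeneration, by work of Li [Li1, Li2, Li3] and of Blum and Liu [BL].

Sections present a different difficulty. A fiber can be constructed inside the region where the metric is understood, but a closed section has to cross the rest of the manifold. As far as we know, calibrated sections have been obtained only from special structure: flat metrics, hyperkähler rotation, or antiholomorphic involutions. The closest general results we know concern fibers [BP] and calibrated cycles that collapse to graphs in the base [Li4].

Our main result, Theorem 4.6, treats sections in every dimension and for every polarized maximal degeneration $X_t$. Let $T$ be the class of the fiber and $b_t$ the volume of the base. For every $\Gamma\in H_n(X_t,\mathbb Z)$ we prove that
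$$
\min\{\operatorname{vol}S : S\text{ an integral cycle in }\Gamma\}=\bigl(|\Gamma\cdot T|+o(1)\bigr)\,b_t .
$$
If $\Gamma\cdot T\neq0$, this is asymptotic to the special Lagrangian lower bound $|\int_\Gamma\Omega_t|$, and the minimizers become horizontal. If $\Gamma\cdot T=1$, they are smooth sections over almost all of the base.

Section 2 sets up the semi-flat model. In Section 3 we show that the harmonic forms of $T$, of $\Gamma$ and of the monodromy string joining them converge to the forms of this model, with no energy lost in the singular region (Theorem 3.4). Section 4 contains the construction of integral cycles. Its key estimate, Lemma 4.2, says that the average volume of a horizontal sheet over a set of measure $\delta$ is at most $C\sqrt\delta\,b_t$. It uses only the cohomology class of the Kähler form, so it applies where nothing is known about the metric.

The theorem is asymptotic. We do not prove that the minimizers are exactly special Lagrangian, which is false for some classes $\Gamma$. Nor do we describe them near the singular fibers, beyond showing that their volume there is negligible.

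## 2. The semi-flat model

### 2.1. The family

Fix a projective morphism $\pi\colon\mathcal X\to\mathbb D$ from a complex manifold to a disc, and a line bundle $L$ on $\mathcal X$. For $t\ne0$ the fiber $X_t$ is a connected $n$-dimensional manifold with trivial canonical bundle, on which $L$ is ample. The fiber $X_0=\sum Y_i$ is reduced with simple normal crossings. Every meromorphic polarized degeneration takes this form after a finite base change. We shrink the disc whenever convenient.

Put $y=-\log|t|$. We let $t\to0$ in a sector of angle less than $2\pi$, over which the homology groups of the fibers are identified. Constants $C$, and those implicit in $\asymp$, do not depend on $t$.

A *corner* is a point where $n+1$ components of $X_0$ meet. Near it there are coordinates with $t=z_0\cdots z_n$. After rescaling $t$ and the $z_j$, we may assume that the closed unit polydiscs of the corners lie in their charts and are disjoint. Write
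$$
-\log z_j=w_j=\rho_j+i\theta_j,\qquad x_j=\rho_j/y .
$$
The functions $x_1,\dots,x_n,\theta_1,\dots,\theta_n$ identify the part of $X_t$ in the open unit polydisc with
$$
P_\sigma=\sigma\times\mathbb T,\qquad \mathbb T=(\mathbb R/2\pi\mathbb Z)^n,
$$
where $\sigma$ is a copy of the open standard simplex. We also use $\sigma$ as the name of the corner. Denote the projection to $\sigma$ by $\operatorname{Log}$, and abbreviate
$$
dx=dx_1\wedge\dots\wedge dx_n,\qquad \partial_x=\partial_{x_1}\wedge\dots\wedge\partial_{x_n},
$$
and likewise $d\theta$, $dw$ and $\partial_\theta$.

Let $\eta$ generate $\pi_*K_{\mathcal X/\mathbb D}$. At a corner, $\eta=u_\sigma\,dw$ with $u_\sigma$ holomorphic on the polydisc.

**Definition.** The corner $\sigma$ is *essential* if $u_\sigma(0)\ne0$. The degeneration is *maximal* if it has an essential corner. The *base* $\Sigma$ is the disjoint union of the essential simplices, with Lebesgue measure $|\cdot|$.

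These simplices are the open top-dimensional faces of the essential skeleton. From now on the degeneration is maximal.

We need a supply of comparison metrics. Choose a Kähler form $\omega_{\mathcal X}$ on $\mathcal X$ with integral class. Let $e^{-\ell_i}$ be the norm of the canonical section of $\mathcal O(Y_i)$. We choose the Hermitian metric so that $\ell_i=\rho_j$ on each of the above polydiscs in which $Y_i=\{z_j=0\}$. The vector $\ell/y=(\ell_i/y)_i$ is bounded on $X_t$.

Call a smooth convex function $v$ *admissible* if $|\nabla v|\le1$ at all values of $\ell/y$. For such a function set
$$
\beta_v=\frac1y\sum_{j,k}v_{jk}(\ell/y)\;i\partial\ell_j\wedge\bar\partial\ell_k\ \ge0,
\qquad
\hat\omega_v=A\,\omega_{\mathcal X}+i\partial\bar\partial\bigl(y\,v(\ell/y)\bigr)
$$
on $X_t$. The forms $i\partial\bar\partial\ell_j$ extend smoothly to $\mathcal X$. So one constant $A$, independent of $v$ and $t$, gives
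$$
\omega_{\mathcal X}+\beta_v\ \le\ \hat\omega_v\ \le\ 2A\,\omega_{\mathcal X}+\beta_v .\tag{2.1}
$$
Thus $\hat\omega_v$ is a Kähler form whose class does not depend on $v$. We write $\hat g_t$ for the metric obtained when $v$ is a fixed small multiple of $|\cdot|^2$.

### 2.2. The Ricci-flat metric

Let $g_t$ be the Ricci-flat metric on $X_t$ with Kähler form $\omega_t\in c_1(L)$. Its volume $V$ does not depend on $t$. We use the following theorem of Li [Li1, Li2], [Li3, §2.6], whose hypothesis was established by Blum and Liu [BL]. The statement about $V$ comes from the convergence of volume forms in [BJ].

**Theorem 2.1.** *There are an open set $U\subset\Sigma$ of full measure, a constant $a>0$, and a smooth function $\varphi$ on $U$ with positive definite Hessian and $\det(\varphi_{jk})=a^2$, with the following property. Put*
$$
g_t^{\rm sf}=\frac1y\sum_{j,k}\varphi_{jk}(x)\,(d\rho_jd\rho_k+d\theta_jd\theta_k).
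$$
*Over each compact subset of $U$, the tensor $y(g_t-g_t^{\rm sf})$ tends to zero with all derivatives in the coordinates $(\rho,\theta)$. Moreover $V=(2\pi)^na^2|\Sigma|$.*

The special Lagrangian fibration of [Li1, Li3] is obtained from the fibers of $\operatorname{Log}$ by a perturbation [Zha] that tends to zero in these coordinates. In the model, a fiber and the base have volumes
$$
f_t=(2\pi)^n a\,y^{-n/2},\qquad b_t=a\,|\Sigma|\,y^{n/2},\qquad f_tb_t=V .
$$

Choose compact sets $K_t\subset U$ such that each compact subset of $U$ lies in $K_t$ for all small $t$. We let them grow so slowly that $g_t=(1+o(1))g_t^{\rm sf}$ and $u_\sigma=u_\sigma(0)+o(1)$ uniformly on $\operatorname{Log}^{-1}(K_t)$. The complement of $\operatorname{Log}^{-1}(K_t)$ in $X_t$ has volume $o(1)$.

### 2.3. The model forms

**Definition.** On $\operatorname{Log}^{-1}(K_t)$ expand
$$
\Theta:=a\,y^{-n/2}\,dw=\sum_{k=0}^n i^{\,n-k}e_k ,
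$$
where the real form $e_k$ has $k$ factors $d\rho_j$ and $n-k$ factors $d\theta_j$. Extend these forms by zero to $X_t$. Let $E$ be the real span of $e_0,\dots,e_n$.

Thus $e_0$ is the volume form of the fibers and $e_n$ is that of the base. In a suitable orthonormal frame for $g_t^{\rm sf}$, the form $e_k$ is a sum of $\binom nk$ distinct unit monomials. Hence, in $L^2(g_t)$,
$$
\langle e_k,e_l\rangle=\tbinom nk V\,\delta_{kl}+o(1).\tag{2.2}
$$

The space $E\otimes\mathbb C$ is spanned by the forms $\bigwedge_j(\lambda\, d\rho_j+\mu\, d\theta_j)$, which are primitive for $g_t^{\rm sf}$. It is stable under decomposition into types. This gives $E$ a Hodge structure with all Hodge numbers $h^{p,n-p}$ equal to one, which is independent of $t$ in the basis $e_k$. Since $e_0$ is proportional to $\bigwedge_j(dw_j-d\bar w_j)$, its type components span $E\otimes\mathbb C$.

Let $N_E$ be the derivation with $d\rho_j\mapsto d\theta_j$ and $d\theta_j\mapsto0$. It belongs to the $\mathfrak{sl}_2$-action studied by Leung [Le]. We have
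$$
N_E^{\,j}e_n=j!\,e_{n-j},\qquad F^pE=e^{iN_E}\operatorname{span}_{\mathbb C}(e_p,\dots,e_n).\tag{2.3}
$$

## 3. Harmonic forms

### 3.1. The rescaled Hodge structure

Let $H=H_n(X_t,\mathbb R)$. We identify $n$-vectors with $n$-forms by means of the metric.

**Definition.** For $\Gamma\in H$, let $h(\Gamma)$ be the harmonic form such that $\langle h(\Gamma),\beta\rangle=\int_\Gamma\beta$ for all closed forms $\beta$. Put $\|\Gamma\|_t=\|h(\Gamma)\|_{L^2}$.

If a field of $n$-vectors $\xi\in L^2$ is a cycle in the class $\Gamma$, then $h(\Gamma)=\Pi\xi$, where $\Pi$ is the orthogonal projection to harmonic forms. Up to sign, $h(\Gamma)$ is the Hodge star of the harmonic Poincaré dual of $\Gamma$. In middle degree the star preserves types. So Poincaré duality identifies the norm and the type decomposition of $H$ with those of $H^n(X_t)$.

Let $2\pi N$ be the logarithm of the monodromy. Its sign is chosen so that the nilpotent orbit is $e^{i\tau N}F_{\lim}$, where $\tau=-\log t$. We use Schmid's theorems [Sch, 4.9 and 6.16], applied to each Lefschetz summand, in the following standard form (see also [SS]).

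**Proposition 3.1.** *The monodromy weight filtration is split by a real grading $H=\bigoplus_{l=0}^{2n}H_l$ compatible with the Lefschetz decomposition. It satisfies $NH_l\subset H_{l-2}$, and $H_l\cdot H_{l'}=0$ unless $l+l'=2n$.*

*Let $R_y$ act on $H_l$ by $y^{(l-n)/2}$. The images under $R_y$ of the Hodge structures of $X_t$ converge to a Hodge structure that is polarized on each Lefschetz summand. Its Hodge filtration is $e^{iN}\hat F$, where $\hat F$ is the direct sum of the filtrations induced by $F_{\lim}$ on the graded pieces. Its Hodge norm satisfies*
$$
\|\Gamma\|_t=(1+o(1))\,\|R_y\Gamma\|_\infty
$$
*uniformly in $\Gamma$.*

In particular, a fixed class of norm $O(y^{-n/2})$ lies in the lowest step $H_0$ of the weight filtration. That filtration depends only on $N$, so this criterion may be applied with any polarization.

### 3.2. The fiber class

Let $T_\sigma$ be the class of a fiber of $P_\sigma\to\sigma$, oriented by $d\theta$.

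**Lemma 3.2.** *The space $H_0$ is a line. If $\sigma$ is not essential, then $T_\sigma=0$ in $H$. After reordering the coordinates at the corners, the classes $T_\sigma$ of the essential corners all equal one generator $T$ of $H_0$, and the numbers $u_\sigma(0)$ of these corners are all equal.*

*Proof.* Average the fibers over a cube $Q\Subset\sigma$. Over $Q$ we have $\hat g_t\asymp y^{-1}\sum|dw_j|^2$, so the volume form is comparable to $dx\,d\theta$ and $|\partial_\theta|\asymp y^{-n/2}$. The averaged cycle therefore has $L^2(\hat g_t)$-norm $O(y^{-n/2})$. It follows that $T_\sigma\in H_0$.

The space $H_0$ has type $(0,0)$ in the limit mixed Hodge structure, so $\dim H_0\le h^{0,n}(X_t)=1$. Since
$$
\int_{T_\sigma}\eta\longrightarrow(2\pi i)^nu_\sigma(0),
$$
we get $T_\sigma\ne0$ for essential $\sigma$, and then $T_{\sigma'}=\bigl(u_{\sigma'}(0)/u_\sigma(0)\bigr)T_\sigma$ for every $\sigma'$.

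The form $\eta$ has constant length for $g_t$. By Theorem 2.1, $|u_\sigma(0)|$ is therefore the same at all essential corners, and their classes agree up to sign. Exchanging $z_0$ and $z_1$ changes this sign. ∎

We normalize the holomorphic volume form $\Omega_t$ so that $\operatorname{Re}\Omega_t$ is a special Lagrangian calibration [HL]. By the lemma, its phase can be chosen so that
$$
\Omega_t=\Theta+o(1)\tag{3.1}
$$
uniformly on $\operatorname{Log}^{-1}(K_t)$, and hence in $L^2(X_t)$.

**Definition.** The *degree* of $\Gamma$ is the intersection number $\Gamma\cdot T$, with the sign for which a sheet $\sigma\times\{\theta\}$ oriented by $dx$ counts $+1$.

The space $H_{2n}$ is dual to $H_0$. Fix a generator $\alpha$ of it.

**Lemma 3.3.** *The map $\iota\colon E\to H$ given by $e_{n-j}\mapsto N^j\alpha/j!$ is a morphism from $E$ to the limit Hodge structure of Proposition 3.1. It multiplies all lengths by the same positive factor, where $E$ carries the pointwise norm of $g_t^{\rm sf}$.*

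*Proof.* The vector $N^j\alpha$ is nonzero and has type $(n-j,n-j)$ for $\hat F$. By (2.3), $\iota$ intertwines $N_E$ with $N$ and respects the Hodge filtrations. It is real, so it is a morphism of Hodge structures.

The non-primitive summands of $H$ have weights at most $2n-2$, so $\iota(E)$ is primitive. Now consider a bilinear form on $E$ for which $N_E$ is skew and $e_k$ pairs only with $e_{n-k}$. Such a form is determined by its value on $(e_n,e_0)$. The wedge product and the pull-back of the intersection form are both of this kind, so they are proportional. On primitive classes these forms, together with the Hodge decomposition, determine the norms. ∎

### 3.3. The limit of the harmonic forms

**Theorem 3.4.** *Let $\Gamma\in H$ have degree $d$. In $L^2(X_t,g_t)$,*
$$
b_t\,h(T)=e_0+o(1),\qquad f_t\,h(\Gamma)=d\,e_n+o(1).
$$
*If $d\ne0$, then for $0\le k\le n$ there are real constants $c_k\ne0$ such that*
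$$
y^{\,n/2-k}\,h(N^{n-k}\Gamma)=c_ke_k+o(1).
$$

*Proof.* The average of the fibers over $K_t$ is an $L^2$ cycle in the class $T$. By Theorem 2.1 it equals $b_t^{-1}(e_0+o(1))$. Hence
$$
b_t\,h(T)=\Pi e_0+o(1).\tag{3.2}
$$

The harmonic $(n,0)$-forms are the multiples of $\Omega_t$, and $\Theta$ spans $E^{n,0}$. So (3.1) gives $(\Pi e_0)^{n,0}=e_0^{n,0}+o(1)$. On the other hand, $R_yT$ is proportional to $\iota(e_0)$. Proposition 3.1 and Lemma 3.3 then give
$$
\frac{\|T^{n,0}\|_t}{\|T\|_t}=\frac{\|e_0^{n,0}\|}{\|e_0\|}+o(1)=2^{-n/2}+o(1).
$$
Together with (3.2), these two facts show that $\|\Pi e_0\|=\|e_0\|+o(1)$. Since $\Pi$ is an orthogonal projection, $\Pi e_0=e_0+o(1)$. This proves the formula for $h(T)$.

The projection $\Pi$ commutes with decomposition into types, and the components of $e_0$ span $E\otimes\mathbb C$. Therefore
$$
\Pi e=e+o(1)\quad\text{for every }e\in E.\tag{3.3}
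$$

Define $J_t\colon E\to H$ by $h(J_te)=\Pi e$. This is a morphism to the Hodge structure of $X_t$. By (3.2), $R_yJ_te_0$ tends to $a|\Sigma|\,T$, which is $c\,\iota(e_0)$ for some real $c\ne0$. Taking type components, we find that $R_yJ_t\to c\,\iota$ on all of $E$.

Let $\lambda\alpha$ be the component of $\Gamma$ in $H_{2n}$. Then
$$
R_y\bigl(y^{\,n/2-k}N^{n-k}\Gamma\bigr)\longrightarrow\lambda\,(n-k)!\;\iota(e_k).
$$
With $c_k=\lambda(n-k)!/c$, Proposition 3.1 shows that $y^{n/2-k}N^{n-k}\Gamma-c_kJ_te_k$ has norm $o(1)$. Now (3.3) gives the last formula of the theorem, for any $\Gamma$.

It remains to find $c_n$. Computing $\Gamma\cdot T$ from the wedge product of $h(\Gamma)$ and $h(T)$, we get
$$
d=c_n\,y^{n/2}\,b_t^{-1}V+o(1)=(2\pi)^na\,c_n+o(1).
$$
Hence $c_ny^{n/2}=d/f_t$, which is the formula for $h(\Gamma)$. It also shows that $\lambda\neq0$ when $d\ne0$. ∎

**Corollary 3.5.** *For every $\Gamma$ of degree $d$,*
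$$
\int_\Gamma\Omega_t=(d+o(1))\,b_t .
$$
*If $d\ne0$, the least mass of a real cycle in the class $N^{n-k}\Gamma$ is asymptotic to $\bigl|\int_{N^{n-k}\Gamma}\Omega_t\bigr|$, for each $k$.*

*Proof.* The periods are computed by pairing Theorem 3.4 with (3.1) and using (2.2). This gives the first formula. It also shows that the period of $N^{n-k}\Gamma$ has absolute value
$$
|c_k|\,y^{k-n/2}\Bigl(\tbinom nkV+o(1)\Bigr).
$$
By the calibration inequality this is a lower bound for the mass. The cycle $h(N^{n-k}\Gamma)$ attains it asymptotically, because $e_k$ is a sum of $\binom nk$ simple vectors of length $1+o(1)$, and an error that is small in $L^2$ is small in $L^1$. ∎

## 4. Volume minimizing sections

Corollary 3.5 concerns real cycles, which may be spread over the whole manifold. The least mass of an integral cycle can in general be much larger. In this section we show that for classes of nonzero degree the two are asymptotically equal.

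Integral cycles are closed integral currents [Fe]. We write $\mathbf M(S)$, $\|S\|$ and $\vec S$ for the mass, the mass measure and the unit tangent $n$-vector. They refer to $g_t$ unless a subscript indicates another metric.

### 4.1. Estimates that use only the Kähler class

**Lemma 4.1.** *Let $v$ be admissible. On a subset of $X_t$, let $g'$ be a Hermitian metric whose form is at most $\hat\omega_v$. Then there, for every $n$-vector $\xi$,*
$$
|\xi|_{g_t}\;d\mathrm{vol}_{g'}\ \le\ |\xi|_{g'}\;\frac{(\omega_t+\hat\omega_v)^n}{n!}.
$$
*The integral of $(\omega_t+\hat\omega_v)^n$ over $X_t$ does not depend on $v$ or $t$.*

*Proof.* Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $g_t$ with respect to $g'$. The ratio $|\xi|_{g_t}/|\xi|_{g'}$ is at most a product of $n$ numbers $\sqrt{\lambda_j}$ in which each index occurs at most twice. Such a product is at most $\prod(1+\lambda_j)$, and this gives the inequality. The integral is cohomological. ∎

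The next lemma uses a Monge-Ampère equation to concentrate the volume of the comparison metric, an idea borrowed from Demailly [De].

**Lemma 4.2.** *For every corner $\sigma$ and every Borel set $Z\subset\sigma$,*
$$
\int_{Z\times\mathbb T}|\partial_x|_{g_t}\,dx\,d\theta\ \le\ C\,|Z|^{1/2}\,y^{n/2},
$$
*with $C$ independent of $Z$.*

*Proof.* We may assume that $Z$ is compact. Let $O\supset Z$ be a bounded open subset of $\mathbb R^n$, and let $B$ be the unit ball. By Brenier's theorem [Br], there is a convex $1$-Lipschitz function on $\mathbb R^n$ whose gradient carries normalized Lebesgue measure on $O$ to that on $B$. Its pointwise Hessian has determinant $|B|/|O|$ almost everywhere on $O$ [Mc].

Let $v$ be a sufficiently fine mollification of this function. The distributional Hessian dominates the pointwise one, and $\det^{1/n}$ is concave and monotone. Hence $\det D^2v\ge|B|/|O|$ on $Z$.

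Regard $v$ as an admissible function of the $n$ variables $\ell_i/y$ which equal $x_1,\dots,x_n$ on $P_\sigma$. On $Z\times\mathbb T$, let $g'$ be the metric with form $\beta_v$. Up to dimensional constants,
$$
|\partial_x|_{g'}=y^{n/2}(\det D^2v)^{1/2},\qquad d\mathrm{vol}_{g'}=\det D^2v\;dx\,d\theta .
$$
By (2.1) and Lemma 4.1,
$$
|\partial_x|_{g_t}\,dx\,d\theta\le C\,y^{n/2}\,|O|^{1/2}\,(\omega_t+\hat\omega_v)^n
$$
on $Z\times\mathbb T$. Integrate, and let $|O|$ decrease to $|Z|$. ∎

To deal with all other directions, we introduce a Riemannian metric in which $X_t$ does not collapse:
$$
\gamma_t=g_{\mathcal X}+\sum_i\bigl(y^{-2}d\ell_i^{\,2}+(d\ell_i\circ J)^2\bigr).
$$
Here $g_{\mathcal X}$ is the metric of $\omega_{\mathcal X}$ and $J$ is the complex structure. It gives unit size to the simplices and to the tori at once, as in the A'Campo space used in [BP].

Cover $X_0$ by finitely many relatively compact coordinate polydiscs in which $t=z_0\cdots z_m$. For $m=n$ we take those of §2.1. Write $z'$ for the remaining coordinates. A *patch* is the part of $X_t$ in one of these polydiscs where, after renumbering $z_0,\dots,z_m$, we have $\rho_0>y/(2n+2)$. On a patch put
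$$
s_j=\rho_j/y-e^{-\rho_j},\qquad p_j=e^{-\rho_j}+1/y,\qquad q_j=(e^{-2\rho_j}+1/y)^{1/2}
$$
for $1\le j\le m$, so that $ds_j=p_j\,d\rho_j$. Since $dw_0=-\sum_{j=1}^mdw_j$ and $|z_0|$ is exponentially small in $y$, we have
$$
\gamma_t\asymp\sum_{j=1}^m(ds_j^2+d\theta_j^2)+|dz'|^2,\qquad
\hat g_t\asymp\sum_{j=1}^mq_j^2(d\rho_j^2+d\theta_j^2)+|dz'|^2.\tag{4.1}
$$

Every point lies well inside one of the polydiscs, and has $\rho_0\ge y/(n+1)$ for some numbering. The functions $z_j$ and $\rho_0/y$ are uniformly Lipschitz for $\gamma_t$. So a $\gamma_t$-ball of fixed radius about any point lies in a patch. The coordinates $(s,\theta,z')$ have bounded range. It follows that $(X_t,\gamma_t)$ has bounded volume and has uniformly bi-Lipschitz charts of fixed size about all of its points.

We record two more consequences of (4.1). Over a compact subset of $\sigma$, the metric $\gamma_t$ is comparable to $\sum(dx_j^2+d\theta_j^2)$. On all of $P_\sigma$,
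$$
|dx|_{\gamma_t}\,d\mathrm{vol}_{\gamma_t}\asymp dx\,d\theta .\tag{4.2}
$$

**Lemma 4.3.** *There are functions $\varepsilon_t\ge0$ on $X_t$ with*
$$
\int_{X_t}\varepsilon_t\,d\mathrm{vol}_{\gamma_t}\le C\,y^{(n-1)/2}
$$
*such that every $n$-vector $\xi$ satisfies*
$$
|\xi|_{g_t}\le\varepsilon_t\,|\xi|_{\gamma_t}+|dx(\xi)|\,|\partial_x|_{g_t}.
$$
*The last term is present only on the sets $P_\sigma$.*

*Proof.* At points of $P_\sigma$ use a patch of the corner $\sigma$, and elsewhere use a patch with $m<n$. Expand $\xi$ in the coordinate $n$-vectors of $(s,\theta,z')$. The coefficients are $O(|\xi|_{\gamma_t})$.

Let $\zeta$ be one of these coordinate vectors, and apply Lemma 4.1 with $g'=\hat g_t$. By (4.1), the measure $|\zeta|_{g_t}d\mathrm{vol}_{\gamma_t}$ is bounded by a measure of bounded total mass, multiplied by one factor for each $j=1,\dots,m$. The $j$-th factor is the product of

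- $p_j/q_j^2$, from the ratio of the volume forms;
- $q_j/p_j$, if $\partial_{s_j}$ occurs in $\zeta$;
- $q_j$, if $\partial_{\theta_j}$ occurs in $\zeta$.

We have $p_j\le2q_j$ and $q_j\ge y^{-1/2}$. So the $j$-th factor is at most $2y^{1/2}$, and it is at most $2$ if $\partial_{\theta_j}$ occurs.

Therefore $\int|\zeta|_{g_t}d\mathrm{vol}_{\gamma_t}\le Cy^{(n-1)/2}$ over the patch, unless $m=n$ and no $\partial_{\theta_j}$ occurs. The exceptional term of the expansion is $dx(\xi)\,\partial_x$. Let $\varepsilon_t$ be a constant times the sum of $|\zeta|_{g_t}$ over all the other terms. ∎

### 4.2. Random cycles

Fix $\Gamma\in H_n(X_t,\mathbb Z)$ of degree $d$. Constants may now depend on $\Gamma$. Put $d_\sigma=\Gamma\cdot T_\sigma$. By Lemma 3.2, $d_\sigma=d$ at essential corners and $d_\sigma=0$ at the others. In each simplex $\sigma$ fix concentric closed cubes $Q_1\Subset Q_2\Subset Q_3$.

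**Lemma 4.4.** *The class $\Gamma$ contains an integral cycle $S^0_t$ of bounded $\gamma_t$-mass, which over each $Q_2$ equals $d_\sigma$ times the sheet $Q_2\times\{0\}$.*

*Proof.* We first find cycles of bounded mass. Over a small sector, the family $X_t$ is definable in the o-minimal structure $\mathbb R_{\rm an}$. By definable triviality [vdD, Ch. 9], the sector is a finite union of connected definable sets over each of which the family is definably trivial. On each of them, transport a simplicial cycle representing $\Gamma$ from one definably triangulated fiber. This gives a definable family of subanalytic cycles in the class $\Gamma$.

In each polydisc, $\gamma_t$ is comparable to the metric induced by the bounded embedding
$$
\bigl(z,\ z_j/|z_j|,\ \rho_j/y\bigr)_{0\le j\le m}.
$$
This embedding is definable, together with the parameter $t$, in the o-minimal structure $\mathbb R_{\rm an,exp}$ [DM]. In a definable family of $n$-dimensional sets, the finite intersections with affine subspaces have bounded cardinality. The Cauchy-Crofton formula now bounds the $\gamma_t$-mass of our cycles.

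Let $S$ be such a cycle. By slicing, choose a cube $Q$ strictly between $Q_2$ and $Q_3$ such that the restriction $S'$ of $S$ to $Q\times\mathbb T$ is an integral current. The group
$$
H_n(Q\times\mathbb T,\ \partial Q\times\mathbb T)\cong\mathbb Z
$$
is generated by $Q\times\{0\}$, and $S'$ has class $d_\sigma$. The isoperimetric inequality for relative cycles [Fe, 4.4.2] gives
$$
S'-d_\sigma[Q\times\{0\}]=\partial W+S'',
$$
with $W$ an integral chain in $Q\times\mathbb T$, and $S''$ of bounded mass and supported in $\partial Q\times\mathbb T$. The bound is uniform, because these pairs with the metrics $\gamma_t$ are uniformly bi-Lipschitz to a fixed pair. Replace $S$ by $S-\partial W$, and do the same at every corner. ∎

The estimates of §4.1 hold only on average. To use them we move the cycle at random, as in the Federer-Fleming deformation theorem.

**Lemma 4.5.** *There is a random integral cycle $S^1_t$ in the class $\Gamma$ such that:*

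1. *its expected mass measure satisfies $\mathbb E\,\|S^1_t\|_{\gamma_t}\le C\,d\mathrm{vol}_{\gamma_t}$;*
2. *over each $Q_1$ it equals $d_\sigma$ times a sheet $Q_1\times\{\theta\}$.*

*Proof.* In each $\sigma$ choose a smooth compactly supported function $\chi$ equal to $1$ on $Q_3$. Let $F_0$ be the map $(x,\theta)\mapsto(x,\theta)+\chi(x)\,r_0$ on each $P_\sigma$, and the identity elsewhere. Here $r_0$ is uniformly distributed in a small ball in $\mathbb R^{2n}$.

Cover the complement of the sets $Q_2\times\mathbb T$ by a bounded number of coordinate balls of fixed radius in the uniform charts. We require that the balls of three times the radius lie in the charts and miss the sets $Q_1\times\mathbb T$. In the $j$-th chart, let $F_j$ be translation by a random vector $r_j$ on the doubled ball, cut off to be the identity outside the tripled ball. Take all the $r_j$ independent and uniform in a ball of sufficiently small fixed radius.

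The composition $F=\cdots\circ F_2\circ F_1\circ F_0$ is a diffeomorphism isotopic to the identity, and it is uniformly bi-Lipschitz for $\gamma_t$. For each point $p$ there is an index $j$ such that $F_j$ acts by the full translation on the image of $p$ under the preceding maps, whatever their parameters. Conditioning on all parameters except $r_j$, we see that $F(p)$ has bounded density with respect to $d\mathrm{vol}_{\gamma_t}$.

Put $S_t^1=F_\#S_t^0$. For a function $G\ge0$,
$$
\mathbb E\int G\,d\|S^1_t\|_{\gamma_t}\le C\int\mathbb E\,G(F(p))\,d\|S^0_t\|_{\gamma_t}(p)\le C\int G\,d\mathrm{vol}_{\gamma_t}.
$$
This is (1). Over $Q_1$, the map $F_0$ only translates the sheet of Lemma 4.4, and the other maps are the identity. This gives (2). ∎

### 4.3. The section

Every integral homology class contains an integral cycle of least mass [Fe, 5.1.6]. Denote this mass, for the Ricci-flat metric, by $m_t(\Gamma)$.

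**Theorem 4.6.** *Let $X_t$ be a polarized maximal degeneration of Calabi-Yau manifolds of dimension $n$, and let $\Gamma\in H_n(X_t,\mathbb Z)$ have degree $d$.*

1. *We have $m_t(\Gamma)=(|d|+o(1))\,b_t$. In particular, if $d\ne0$, then*
$$
\lim_{t\to0}\frac{m_t(\Gamma)}{\bigl|\int_\Gamma\Omega_t\bigr|}=1 .
$$
2. *Let $d>0$, and let $S_t$ be any integral cycles of least mass in $\Gamma$. Then*
$$
\int|\vec S_t-e_n|^2\,d\|S_t\|=o\bigl(\mathbf M(S_t)\bigr).
$$
*Thus all but a vanishing fraction of $S_t$ lies over $K_t$ and is asymptotically horizontal. The restrictions of $\omega_t$ and $\operatorname{Im}\Omega_t$ to $S_t$ tend to zero in mean square.*
3. *If $d=1$, there are open sets $U_t\subset U$ with $|U_t|\to|\Sigma|$ such that $S_t\cap\operatorname{Log}^{-1}(U_t)$ is the graph of a smooth section, with multiplicity one. Its slope tends to zero uniformly.*

To prove the theorem we stretch the sheet of Lemma 4.5 over nearly the whole simplex. This pushes the rest of the cycle into a thin layer near the boundary. Stretching does not change the number of sheets over a point, so Lemma 4.2 makes the layer cheap. The statements about minimizers then follow from near equality in the calibration inequality.

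*Proof of Theorem 4.6.* The calibration inequality and Corollary 3.5 give $m_t(\Gamma)\ge(|d|+o(1))b_t$.

For the upper bound, fix $\delta>0$. In each $\sigma$ choose a closed simplex $\sigma'$ with $|\sigma\setminus\sigma'|<\delta$. Choose a diffeomorphism $\psi$ of $\sigma$, isotopic to the identity with compact support, such that $\psi(Q_1)\supset\sigma'$. Let $\vartheta$ be uniform in $[0,2\pi]^n$ and independent of $S^1_t$. With $\chi$ as in Lemma 4.5, define
$$
\Psi(x,\theta)=\bigl(\psi(x),\ \theta+\chi(x)\vartheta\bigr)
$$
on each $P_\sigma$, and extend $\Psi$ by the identity. The random integral cycle $S=\Psi_\#S^1_t$ lies in $\Gamma$. We estimate its expected mass.

*The part over $\sigma'$.* Here $S$ is $d_\sigma$ times $\sigma'\times\{\theta\}$, with $\theta$ uniform in $\mathbb T$. It vanishes unless $\sigma$ is essential. In that case choose a compact set $K\subset U\cap\sigma'$ with $|\sigma'\setminus K|<\delta$. Apply Theorem 2.1 over $K$ and Lemma 4.2 over $\sigma'\setminus K$. The expected mass is
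$$
\frac{|d|}{(2\pi)^n}\int_{\sigma'\times\mathbb T}|\partial_x|_{g_t}\,dx\,d\theta
\ \le\ |d|\,y^{n/2}\bigl(a|\sigma|+C\sqrt\delta+o(1)\bigr).
$$

*The rest of the cycle.* We use the two terms of Lemma 4.3. The map $\Psi$ is bi-Lipschitz for $\gamma_t$, with a constant that depends on $\delta$ but not on $t$. So the first term contributes at most
$$
\mathbb E\int\varepsilon_t\,d\|S\|_{\gamma_t}\le C_\delta\int\varepsilon_t\,d\mathrm{vol}_{\gamma_t}\le C_\delta\,y^{(n-1)/2}.
$$

For the second term, associate to a cycle $R$ the measure $\nu_R=|dx(\vec R)|\,\|R\|$ on $P_\sigma$. This measure does not depend on the choice of metric. By Lemma 4.5 and (4.2),
$$
\mathbb E\,\nu_{S^1_t}\le C\,dx\,d\theta .
$$
Since $\Psi$ covers $\psi$ and acts on the fibers by translations,
$$
\nu_S=\Psi_*\bigl(|\det D\psi|\,\nu_{S^1_t}\bigr),\qquad
\Psi_*\bigl(|\det D\psi|\,dx\,d\theta\bigr)=dx\,d\theta .
$$
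Hence $\mathbb E\,\nu_S\le C\,dx\,d\theta$, with $C$ independent of $\delta$. By Lemma 4.2, the second term contributes at most
$$
\sum_\sigma\mathbb E\int_{(\sigma\setminus\sigma')\times\mathbb T}|\partial_x|_{g_t}\,d\nu_S\le C\sqrt\delta\,y^{n/2}.
$$

Adding the three contributions, we obtain
$$
m_t(\Gamma)\le\mathbb E\,\mathbf M(S)\le|d|\,b_t+\bigl(C\sqrt\delta+o(1)\bigr)y^{n/2}+C_\delta\,y^{(n-1)/2}.
$$
Let $t\to0$ and then $\delta\to0$. This proves (1).

For (2), note that $\operatorname{Log}\colon P_\sigma\to\sigma$ is proper. By the constancy theorem, it pushes $S_t$ forward to $d\,[\sigma]$ for each essential $\sigma$. Therefore
$$
\int e_n(\vec S_t)\,d\|S_t\|=d\,a\,y^{n/2}|K_t|=(d+o(1))\,b_t .
$$
We have $|e_n|\le1+o(1)$ everywhere. By (1),
$$
\int|\vec S_t-e_n|^2\,d\|S_t\|\le(2+o(1))\,\mathbf M(S_t)-2(d+o(1))\,b_t=o(b_t).
$$
Outside $\operatorname{Log}^{-1}(K_t)$ the integrand equals $1$. Inside, $\omega_t$ and $\operatorname{Im}\Omega_t$ are $o(1)$ on horizontal planes, by Theorem 2.1 and (3.1). This proves (2).

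For (3), fix a compact set $K\subset U$ and pass to the metric $y\,g_t$. In this metric the integral in (2) is $o(y^n)$. For $x\in K$, let $\mathcal E_t(x)$ be the part of this integral that comes from the tube
$$
\{|\rho-yx|<2\}\cong B_2\times\mathbb T .
$$
By Fubini's theorem, $\int_K\mathcal E_t\,dx\to0$. So there are sets $K'_t\subset K$ with $|K\setminus K'_t|\to0$ on which $\mathcal E_t\to0$ uniformly.

Take any sequence $t_i\to0$ and points $x_i\in K'_{t_i}$. Along a subsequence, the metrics on the corresponding tubes converge smoothly to a flat product metric, by Theorem 2.1. The cycles project to $B_2$ with degree one, and $\mathcal E_{t_i}(x_i)\to0$. Hence their masses in the tubes tend to the volume of $B_2$.

By compactness for minimizing currents, a further subsequence converges, with its mass measures, to an integral current without boundary in $B_2\times\mathbb T$. This current has degree one and mass at most the volume of $B_2$. So its tangent planes are horizontal and positively oriented. A closed current with horizontal tangent planes is invariant under translations in $\rho$. The limit is therefore a single disc $B_2\times\{\theta\}$ with multiplicity one.

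By the monotonicity formula and Allard's theorem [Al], for large $i$ the cycle over $B_1$ is a smooth graph, and it converges smoothly to this disc. The sequence was arbitrary. So for small $t$ the cycle $S_t$ is a smooth section, with slope $o(1)$, over the $1/y$-neighborhood of $K'_t$. Letting $K$ exhaust $U$ slowly, we obtain the sets $U_t$. ∎

**Remark.** A class of degree one exists exactly when $T$ is primitive modulo torsion. A class of positive degree always exists. In the proof of (3), the special Lagrangian fiber near $\operatorname{Log}^{-1}(x_i)$ converges to a vertical torus of the flat tube. So it meets $S_{t_i}$ transversally in exactly one point.

**Remark.** Special Lagrangian cycles minimize mass. Parts (2) and (3) therefore describe every special Lagrangian cycle in a fixed class of nonzero degree. Also, a fiber of $\operatorname{Log}$ and the calibration inequality give $m_t(T_\sigma)=(1+o(1))f_t$ for essential $\sigma$. Hence
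$$
m_t(T_\sigma)\,m_t(\Gamma)\longrightarrow|\Gamma\cdot T|\;\operatorname{vol}(X_t).
$$

**Remark.** The limit in (1) cannot be replaced by an equality for all classes. On a K3 surface, add to $\Gamma$ a multiple of the class of $L$. This leaves the degree unchanged and can make $\int_\Gamma\omega_t$ nonzero. The class then contains no Lagrangian cycle.

## 5. Outlook

### 5.1. Exact calibration

The theorem sees only the degree of $\Gamma$, which is mirror to the rank of a sheaf. Whether $\Gamma$ contains an exactly special Lagrangian cycle should depend on its components of lower weight, just as the existence of a stable sheaf depends on its Chern classes. To decide this, one would need the lower order terms of $m_t(\Gamma)$. Our estimates near the singular fibers are too coarse to give them.

### 5.2. Cycles over smaller subsets of the base

Corollary 3.5 gives asymptotically calibrated real cycles in the classes $N^{n-k}\Gamma$. These classes should be mirror to $k$-dimensional complete intersections of ample divisors. For $0<k<n$ we do not know whether a fixed integral multiple contains asymptotically calibrated integral cycles. One expects such cycles to concentrate over $k$-dimensional tropical subvarieties for the dual affine structure. The dual pairs of affine spheres in [HZ] would be a natural first case to examine.
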